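# The exact time class of every tiering discipline

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marion showed that strict ramified recursion with $k+1$ tiers defines exactly the functions computable in time $O(n^k)$ on register machines. We determine the class defined by *every* finite choice of tiers, casts and recursion rules. Apart from a degenerate case, it is the primitive recursive functions, polynomial time, or multitape Turing time $O(n^d)$ for a computable integer $d$. It follows that time $O(n^k)$ is captured with $\lceil\log_2 k\rceil+2$ tiers, and with no fewer. We also list all the classes that arise when nested recursion and Marion's jump operator are added.

## 1. Introduction

Let $\mathbb W=\{a,b\}^*$, and let $n$ be the total input length plus 2. We write $\mathrm{FTIME}(T)$ for the functions $\mathbb W^p\to\mathbb W^q$ computable in time $O(T)$ on a deterministic multitape Turing machine. FP denotes polynomial time, and PR the primitive recursive functions.

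### 1.1 Previous results

Bellantoni and Cook [2] and Leivant [9] characterized FP by sorting data into tiers. Leivant also captured time $O(n^k)$, by counting nested recursions.

Marion [10] obtained this refinement from typing alone. His main theorem says that the algebra $\mathcal I_k$ of strict ramified recursion over tiers $0,\dots,k$ equals register machine time $O(n^k)$. He notes that allowing recursion outputs above tier 0 makes $x^5$ definable with tiers $0,\dots,4$, but does not identify the resulting class. He also introduces a jump operator and shows that it leaves FP.

Caporaso, Covino and Pani [3] and Covino and Pani [5] build hierarchies by predicative recursion and diagonalization, with levels capturing register machine time $O(n^k)$ and $O(n^{n^k})$. Clote [4] and Arai and Eguchi [1] capture exponential time classes by safe recursion schemes. Osipov [12] treats general time–space bounds, using explicit size bounds and allowing polynomial overhead.

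Each of the tiered characterizations concerns one system or one sequence of systems. To my knowledge, neither a classification of all tiering disciplines nor the optimal number of tiers was known.

### 1.2 Disciplines

An **iteration discipline** $D$ consists of:

- a finite set of *tiers*, each a copy of $\mathbb W$;
- an acyclic set of *casts* $u\to v$ between tiers;
- a set of *rules* $(s;P;r)$, where $s,r$ are tiers and $P$ is a set of tiers;
- an input tier $i$ and an output tier $o$.

The basic functions at each tier are $\varepsilon$, prepending $a$ or $b$, deleting the first letter, and the conditional that selects one of three words according to whether a fourth is empty, starts with $a$, or starts with $b$. Their arguments and values all have the same tier. The last two functions are equivalent to Marion's flat recursion. Each cast $u\to v$ supplies the identity from tier $u$ to tier $v$ as a further basic function.

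The **definable** functions are obtained by projections, tupling, tier-respecting composition and, for each rule $(s;P;r)$, iteration:
$$f(\varepsilon,y,z)=z,\qquad f(\alpha x,y,z)=h_\alpha(y,f(x,y,z))\quad(\alpha=a,b).$$
The *driver* $x$ has tier $s$. The *parameters* $y$ have tiers in $P$. The *state* $z$ is a finite tuple of words of tier $r$. Let $\mathcal F(D)$ be the class of definable functions with all inputs at tier $i$ and all outputs at tier $o$.

For example, take tiers $0,\dots,k$ with $k\ge1$, casts $j+1\to j$, $i=k$ and $o=0$. Write $[s]=\{0,\dots,s-1\}$.

- Marion's $\mathcal I_k$ has the rules $(s;[s];0)$ for $s>0$.
- His relaxed variant has the rules $(s;[s];r)$ for $s>r$.
- Leivant's system, as presented in [10], has the rules $(s;[s+1];r)$ for $s>r$.

The **flow graph** has an edge for each cast and a *recursion edge* from the driver tier to the state tier of each rule. Write $u\succeq v$ if there is a path, possibly empty, from $u$ to $v$. A tier $v$ is **live** if $i\succeq v\succeq o$. A rule is live if it has a recursion edge between live tiers. The discipline is **proper** if it has a live rule. Improper disciplines define only functions of constant register machine time (see §5).

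### 1.3 New results

**Theorem 1 (trichotomy).** Let $D$ be a proper iteration discipline with $t$ tiers.

1. If some live rule $(s;P;r)$ has $r\succeq s$, then $\mathcal F(D)=\mathrm{PR}$.
2. Otherwise, if some live rule $(s;P;r)$ has a live $p\in P$ with $p\succeq s$, then $\mathcal F(D)=\mathrm{FP}$.
3. Otherwise $\mathcal F(D)=\mathrm{FTIME}(n^d)$ for an integer $d$ with $1\le d\le 2^{t-2}$, computable from $D$.

Leivant's theorem is an instance of case 2, and Marion's is an instance of case 3.

**Theorem 2 (optimal number of tiers).** For every $k\ge1$, the least number of tiers in an iteration discipline $D$ with $\mathcal F(D)=\mathrm{FTIME}(n^k)$ is
$$\lceil\log_2k\rceil+2.$$
The minimum is attained by a subsystem of Marion's relaxed variant. The full relaxed variant on tiers $0,\dots,m$ defines exactly $\mathrm{FTIME}(n^{2^{m-1}})$.

In particular, the system in Marion's $x^5$ example captures exactly time $O(n^8)$.

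We next allow two further kinds of rules, with tiers assigned to drivers, parameters and state as before. Each such rule permits every value of the constant $c$ below, and also permits ordinary iteration on its drivers. Each driver contributes a recursion edge.

A **nested rule** permits $c\ge2$ nested recursive calls. Suppressing the parameters and writing $f_x$ for the map on states,
$$f_\varepsilon=h_\varepsilon,\qquad f_{\alpha x}=h_{\alpha,c}\circ f_x\circ\cdots\circ h_{\alpha,1}\circ f_x\circ h_{\alpha,0}.$$

A **jump rule** has two drivers $x,x'$ and permits
$$f_{x,x'}(z)=\Delta^\omega[h]\bigl(c(|x|+1),\,aax',\,aax',\,z\bigr).$$
Here $\Delta^\omega$ is Marion's double recursion operator. Thus $f_{x,x'}$ applies $h$ exactly $(|x'|+2)^{c(|x|+1)}$ times.

Put $\exp_0(x)=x$ and $\exp_{h+1}(x)=2^{\exp_h(x)}$. The exponent $d=\infty$ means the union over all finite $d$.

**Theorem 3 (the full spectrum).** The classes defined by proper disciplines with iteration, nested and jump rules are exactly PR and the classes
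$$\mathrm{FTIME}\bigl(\exp_h(O(n^d\log^\beta n))\bigr),$$
where $h\ge0$, $d\in\{1,2,\dots,\infty\}$, $\beta\in\{0,1\}$, and $\beta=0$ if $h=0$.

All three theorems follow from Theorem 7, which gives the exact class for a general family of recursion schemes. It also yields fractional exponents and a multivariate form of Marion's theorem (§7).

Simulating a machine by iterating its transition function follows [9, 10]. Flow cycles as the source of growth appear in Kristiansen and Niggl [8], and tiering as non-interference appears in [11]. The new ingredient is a closure operator on growth rates that gives matching upper and lower bounds for every acyclic discipline.

## 2. Machines and recursion principles

A **register machine** (RM), as in [10], has finitely many word registers. In one step it can prepend a letter, delete or test a first letter, or copy one register to another.

Marion remarks without proof that multitape Turing machines may be used instead. Unit-cost copying makes this require an argument. The lemma below is close to known simulations of head jumps and concatenable deques [7, 13], and I include a proof for completeness.

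**Lemma 4.** RMs and multitape Turing machines simulate $T$ steps of each other in time $O(T+n)$.

*Proof.* An RM represents each tape by two registers.

Conversely, represent the contents of $m$ registers by a rooted tree whose edges carry words. Each register points to a node, and its content is the concatenation of the labels from that node to the root. The operations are as follows.

- Copying moves a pointer, and testing reads the first letter of one label.
- Prepending creates a leaf with a one-letter label and moves the pointer there.
- Deleting a letter subdivides the edge above the pointer after its first letter, and moves the pointer to the new node.

After each step, contract edges with empty labels and delete non-root leaves without a pointer. Also merge the two edges at any non-root node that has one child and no pointer. The resulting tree has at most $2m$ edges. So the number of edges is always bounded by a constant $K$, and the shape of the tree fits in the finite control.

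Store each label as a double-ended queue on a two-head tape. Merge two labels by moving the shorter, letter by letter, onto the appropriate end of the longer. For the current label lengths $\ell_j$, put
$$\Psi=\sum_{j\le k}\min(\ell_j,\ell_k).$$
Initially $\Psi=O(n)$. Creating a one-letter label raises $\Psi$ by at most $K$, and shortening a label does not raise it. Erasing a label of length $x$ lowers $\Psi$ by at least $x$. Merging lengths $x\le y$ also lowers it by at least $x$: the term $\min(x,y)$ disappears, and $\min(x+y,z)\le\min(x,z)+\min(y,z)$.

The total work, including writing the output, is therefore $O(T+n)$. Finally, multihead tapes can be simulated in real time by ordinary multitape machines [6]. ∎

We treat all kinds of recursion together. A **scheme** with $m$ drivers is a map $\sigma:\mathbb W^m\to\Gamma^*$, with $\Gamma$ finite, such that:

- $|\sigma(x)|=\varphi_\sigma(|x_1|,\dots,|x_m|)$ for a nondecreasing primitive recursive function $\varphi_\sigma$;
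- an RM computes $\sigma(x)$ in time $O(1+\sum_j|x_j|+|\sigma(x)|)$.

*Recursion along $\sigma$* executes $z\leftarrow h_\gamma(y,z)$ for the successive letters $\gamma$ of $\sigma(x)$. Iteration is the scheme that reverses a driver.

A **principle** $\Pi$ is a set of schemes with the same number of drivers that contains iteration on each driver and satisfies:

**(R)** For all $\sigma\in\Pi$ and $c\in\mathbb N$ there are $\sigma'\in\Pi$ and $c'\in\mathbb N$ such that, for all $\ell_1,\dots,\ell_m$,
$$\varphi_\sigma(c\ell_1+c,\dots,c\ell_m+c)\le c'\bigl(1+\varphi_{\sigma'}(\ell_1,\dots,\ell_m)\bigr).$$

A general **discipline** has finitely many rules $(\Pi;\vec s;P;r)$. Such a rule permits recursion along any scheme in $\Pi$ with driver tiers $\vec s$, and contributes the edges $s_j\to r$.

Iteration, nested recursion and the jump are principles. For the last two, the lengths are $\Theta(c^\ell)$ and $(\ell'+2)^{c(\ell+1)}$, so (R) follows by enlarging $c$. The words $\sigma(x)$ can be built in stages of geometrically increasing length, which gives the required time bound.

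## 3. Reduction to acyclic disciplines

We write each definition as a straight-line program. Each instruction applies a basic function or a recursion, and the step functions of a recursion are again such programs.

**Lemma 5.**

(a) If $u\succeq v$, the identity from tier $u$ to tier $v$ is definable.

(b) An output of tier $v$ of a definable function depends only on arguments of tiers $u\succeq v$.

*Proof.* (a) Along a cast, use the cast. Along a recursion edge, iterate from $\varepsilon$ with $h_\alpha(z)=\alpha z$.

(b) The property holds for basic functions and is preserved by composition. In a recursion with state tier $v$, all drivers have tiers $\succeq v$. By induction, the step functions depend only on the state and on parameters of tiers $\succeq v$. ∎

**Lemma 6.** Deleting all rules whose state tier is not live leaves $\mathcal F(D)$ unchanged. If the remaining flow graph has a cycle, then $\mathcal F(D)=\mathrm{PR}$.

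*Proof.* Consider a program whose outputs have a live tier, and suppose that its arguments at tiers unreachable from $i$ have fixed values.

By Lemma 5(b), results at tiers that do not reach $o$ can be replaced by $\varepsilon$. By the same lemma, results at tiers unreachable from $i$ are fixed words, so they can be replaced by explicit constants. Each remaining recursion has a live state tier, and its parameters at unreachable tiers have fixed values. Treat its step functions in the same way, by induction on nesting depth. Applied to programs with inputs at $i$ and outputs at $o$, this proves the first claim.

Since casts are acyclic, a remaining cycle contains a recursion edge $s\to r$ with $r$ live and $r\succeq s$. By Lemma 5(a), any word of tier $r$ can be copied to tier $s$ and used as a driver. So unrestricted simultaneous iteration is available at tier $r$. Primitive recursion on words follows by keeping the parameters and the processed suffix of the driver in the state. Inputs can be copied from $i$ to $r$, and outputs from $r$ to $o$. Conversely, every definable function is primitive recursive. ∎

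Call the discipline *trimmed* after this deletion. Trimming preserves all paths between live tiers.

## 4. The exact class of an acyclic discipline

In this section the flow graph is acyclic, and $u\succ v$ means $u\succeq v$ and $u\ne v$. "Induction on $r$" treats all tiers $v\succ r$ before $r$.

### 4.1 The closure operator

Fix an input set $\Omega=\mathbb W^p$. An **order** is a set of functions $\Omega\to\mathbb N$ that contains the constants and is closed under sums and under passing to pointwise smaller functions. The least order is $O(1)$.

A sum of orders is the order generated by their union. A product is the order generated by products of members. The order $\Pi(A_1,\dots,A_m)$ is generated by the functions $\varphi_\sigma(B_1,\dots,B_m)$ with $\sigma\in\Pi$ and $B_j\in A_j$. It contains every $A_j$.

A **profile** $X$ assigns an order $X_v$ to each tier. It records the lengths of the words available at that tier. The profile $X|P$ agrees with $X$ on $P$ and is $O(1)$ elsewhere.

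We define a profile $\operatorname{cl}X$ and orders $G_r(X)$ simultaneously. First,
$$(\operatorname{cl}X)_r=\sum_{v\succeq r}\bigl(X_v+G_v(X)\bigr).\tag{1}$$
A **nest** for $r$ is a finite, possibly empty, sequence of rules $\rho_j=(\Pi_j;\vec s_j;P_j;r)$. Its **weight** at $X$ is
$$\prod_j\Pi_j\bigl(X^j_{\vec s_j}\bigr),\qquad\text{where }X^1=\operatorname{cl}X,\quad X^{j+1}=\operatorname{cl}(X^j|P_j).\tag{2}$$
Then $G_r(X)$ is the sum of the weights of all nests for $r$.

This is a valid definition by induction on $r$, for all $X$ at once. Indeed, (2) uses entries of closures only at tiers $v\succ r$, and the entry at $v$ of a closure depends only on entries at tiers $\succeq v$.

The closure, the weights and $G_r$ are monotone, and $X\subseteq\operatorname{cl}X$. Moreover,
$$G_r(\operatorname{cl}X)=G_r(X),\qquad\operatorname{cl}\operatorname{cl}X=\operatorname{cl}X.\tag{3}$$
To see this, use induction on $r$. The second identity at tiers $\succ r$ gives the first at $r$, by (2). Then (1) gives the second at $r$.

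By (3), the profiles in a nest decrease: $X^{j+1}\subseteq X^j$. Also, prefixing a rule $(\Pi;\vec s;P;r)$ to a nest shows that
$$\Pi\bigl((\operatorname{cl}X)_{\vec s}\bigr)\cdot G_r\bigl((\operatorname{cl}X)|P\bigr)\subseteq G_r(X).\tag{4}$$

**Theorem 7.** In an acyclic discipline, give the inputs $x_1,\dots,x_p$ tiers $i_1,\dots,i_p\succeq o$. Suppose that $i_j\succeq r\succeq o$ for every $j$ and every state tier $r$ of a rule. Let $X_v$ be generated by the lengths of the inputs of tier $v$, and put $G=\sum_rG_r(X)$.

A function is definable with these input tiers and with outputs at $o$ if and only if an RM computes it within a time bound belonging to $G$. If $n\in G$, the same holds for multitape Turing machines.

### 4.2 Upper bound

Direct evaluation can be too slow, because a loop body may repeat an expensive computation at a higher tier. Such a computation cannot depend on the state of the loop, so we perform it once in advance.

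**Proposition 8.** Let $f$ be definable with outputs at tier $r$. There are RM routines $\mathrm{Pre}_f$ and $\mathrm{Run}_f$ with the following properties.

$\mathrm{Pre}_f$ reads only the arguments of tiers $\succ r$. After it has run once, repeated calls of $\mathrm{Run}_f$ compute $f$ on arbitrary arguments of tier $r$.

Let $X$ be any profile. Suppose the arguments of each tier $v\succ r$ are functions on $\Omega$ with lengths in $X_v$. Then:

- the time of $\mathrm{Pre}_f$ lies in $\sum_{v\succ r}G_v(X)$;
- the time of $\mathrm{Run}_f$ is bounded by a member of $G_r(X)$ that is independent of the arguments of tier $r$.

If the arguments of tier $r$ also have lengths in $X_r$, then the outputs have lengths in $(\operatorname{cl}X)_r$.

*Proof.* The last claim follows from the time bounds and (1), because one RM step increases the maximum register length by at most one.

We use induction on $r$ and, for fixed $r$, on the nesting depth of recursion. By Lemma 5(b), replace all arguments and results at tiers that do not reach $r$ by $\varepsilon$. Give each instruction its own registers. Passing arguments and clearing scratch registers take constant time.

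*Instructions with result tier $v\succ r$.* Put these into $\mathrm{Pre}_f$, in their original order. Each reads only values of tiers $\succeq v$. Suppose these values have lengths in $\operatorname{cl}X$. By the induction hypothesis for $v$ and by (3), the instruction takes time in $\sum_{u\succeq v}G_u(X)$, and its results again have lengths in $\operatorname{cl}X$. Proceeding along the program, we obtain these bounds for all such instructions.

*Instructions with result tier $r$.* Put these into $\mathrm{Run}_f$. A basic function takes constant time.

Consider a recursion along $\sigma$ under a rule $(\Pi;\vec s;P;r)$. Its drivers, and its parameters of tiers $\succ r$, are already available in $\mathrm{Pre}_f$. Those parameters have lengths in $Y=(\operatorname{cl}X)|P$.

Apply the inner induction hypothesis to each step function $h_\gamma$, and append $\mathrm{Pre}_{h_\gamma}$ to $\mathrm{Pre}_f$. This respects the bound for $\mathrm{Pre}_f$, since $G_v(Y)\subseteq G_v(X)$ by (3).

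In $\mathrm{Run}_f$, compute $\sigma(x)$ and call $\mathrm{Run}_{h_\gamma}$ for each of its letters. Uniformly in the values of tier $r$, this takes time in
$$\Pi\bigl((\operatorname{cl}X)_{\vec s}\bigr)\cdot G_r(Y),$$
which is contained in $G_r(X)$ by (4). Summing over the finitely many instructions finishes the proof. ∎

### 4.3 Lower bound

An **environment** $E$ assigns to each tier $v$ a set $E_v$ of functions $\Omega\to\mathbb W$. Let $L(E)$ be the profile generated by their lengths. Let $E^*$ be the closure of $E$ under pointwise application of definable functions. Let $E|P$ be obtained by emptying the sets at tiers outside $P$.

Call $N:\Omega\to\mathbb N$ an **$(E,r)$-count** if there is a finite tuple $e$ from $E$ with the following property. For every definable map $h$ from tuples of tier $r$ to tuples of the same type, there is a definable $H$ with
$$H(e(\omega),z)=h^{N(\omega)}(z)\qquad\text{for all }\omega,z.$$
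The constant 1 is a count, and composition shows that a sum of counts is a count. So the functions bounded by $(E,r)$-counts form an order $K_r(E)$. Substitution gives $K_r(E^*)=K_r(E)$.

**Proposition 9.** For all $E$ and $r$:

(a) $G_r(L(E))\subseteq K_r(E)$;

(b) $(\operatorname{cl}L(E))_r\subseteq L(E^*)_r$.

*Proof.* We use induction on $r$, for all environments at once. Write $X=L(E)$.

(a) We show by induction on the length of a nest, again for all environments, that its weight is contained in $K_r(E)$. The empty nest has weight $O(1)$.

Let the first rule be $(\Pi;\vec s;P;r)$. The weight is $\Pi((\operatorname{cl}X)_{\vec s})\cdot A$, where $A$ is the weight of the remaining nest at $(\operatorname{cl}X)|P$. By (b) for higher tiers, this profile is contained in $L(E^*|P)$ at all tiers $\succ r$. These are the only entries on which $A$ depends. The inner induction hypothesis therefore gives $A\subseteq K_r(E^*|P)$.

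Take $T\in A$ and an $(E^*|P,r)$-count $N\ge T$. A function $H$ witnessing this count has all its parameters in $P$, so it is a legal step function for the rule. Use $H$ for every letter of a scheme $\sigma'\in\Pi$, with drivers $x_j\in E^*_{s_j}$. This shows that
$$\varphi_{\sigma'}(|x_1|,\dots,|x_m|)\cdot N\in K_r(E^*)=K_r(E).\tag{5}$$

Now take $\sigma\in\Pi$ and $B_j\in(\operatorname{cl}X)_{s_j}$. By (b) for $s_j$, there are finite nonempty sets $F_j\subseteq E^*_{s_j}$ and a constant $c$ with $B_j\le c\max_{x\in F_j}|x|+c$. By monotonicity and (R), there are $\sigma'$ and $c'$ with
$$\varphi_\sigma(B_1,\dots,B_m)\le c'\Bigl(1+\sum_{x\in F_1\times\dots\times F_m}\varphi_{\sigma'}(|x_1|,\dots,|x_m|)\Bigr).$$
Together with (5) and $N\in K_r(E)$, this gives $\varphi_\sigma(B_1,\dots,B_m)\cdot T\in K_r(E)$, as required.

(b) Let $v\succeq r$. Every member of $E_v$ can be copied to tier $r$. By (a) for $v$, every member of $G_v(X)$ is bounded by an $(E,v)$-count $N$. Iterating "prepend $a$" from $\varepsilon$ produces $a^N$ at tier $v$, and this too can be copied to tier $r$. Now apply (1). ∎

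### 4.4 Proof of Theorem 7

Proposition 8 shows that definable functions have RM time in $G$.

Conversely, let an RM halt within time $T\in G$. Let $R$ consist of $o$ and all state tiers. Outside $R$ we have $G_r(X)=O(1)$, so $T\le\sum_{r\in R}T_r$ for some $T_r\in G_r(X)$.

Let $E$ consist of the inputs at their given tiers. By Proposition 9, there are $(E,r)$-counts $N_r\ge|R|\,T_r$. On every input, at least one $N_r$ is at least $T$.

At each tier $r\in R$, represent a configuration by a tuple consisting of a code for the control state and the register contents. The transition function, extended to fix halting configurations, is definable from the basic functions. Copy the inputs to tier $r$, apply the transition function $N_r$ times, and copy the resulting configuration to $o$. At least one of these configurations has halted. Select it using conditionals and return its output registers.

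The statement about Turing machines follows from Lemma 4. ∎

## 5. Proofs of Theorems 1 and 2

For a trimmed acyclic discipline with $i\succeq o$, Theorem 7 applies with $X_i=O(n)$ and $X_v=O(1)$ for $v\ne i$. If the discipline is proper, the nest consisting of one live rule shows that $n\in G$.

An improper discipline is acyclic after trimming. If $i\succeq o$, all its remaining drivers are unreachable from $i$, so $G=O(1)$. If $i\not\succeq o$, it defines only constants, by Lemma 5(b). This justifies the remark in §1.2.

### Proof of Theorem 1

Trim $D$. It has a cycle exactly in case 1, which Lemma 6 settles. Assume from now on that it is acyclic.

For iteration, $\Pi(A)=A$. Hence all orders that occur have the form $O(n^e)$ with $e\in\mathbb N\cup\{\infty\}$. Identify profiles with vectors of exponents. Then (1) and (2) become
$$(\operatorname{cl}e)_r=\max_{v\succeq r}\max\bigl(e_v,g_v(e)\bigr),\qquad g_r(e)=\sup_{\text{nests for }r}\ \sum_je^j_{s_j}.\tag{6}$$
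Let $\delta$ be 1 at $i$ and 0 elsewhere, and put $\bar\delta=\operatorname{cl}\delta$. Theorem 7 gives
$$\mathcal F(D)=\mathrm{FTIME}(n^d),\qquad d=\max_rg_r(\delta)\ge1.$$

We need one observation:
$$(\operatorname{cl}e)_r>0\iff e_v>0\text{ for some }v\succeq r.\tag{7}$$
The implication from right to left is immediate. If $e_v=0$ for all $v\succeq r$, then by induction $\operatorname{cl}e$ vanishes at all tiers $\succ r$. Since $e^j\le\operatorname{cl}e$, every nest for $r$ has weight zero. This proves the converse.

*Case 2.* Repeat the given rule $l$ times, starting from $\delta$. The entry at $p$ is positive in $\bar\delta$, and it stays positive because $p\in P$. Since $p\succeq s$, each repetition contributes at least 1. As $l$ is arbitrary, $d=\infty$.

*Case 3.* Let $e$ be any profile supported on tiers reachable from $i$, and consider a nest for $r$. By (7), every $e^j$ is supported on such tiers.

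We claim that $e^{j+1}_{s_j}=0$. Otherwise (7) gives $p\in P_j$ with $e^j_p>0$ and $p\succeq s_j$. Then $i\succeq p\succeq s_j\succeq r\succeq o$, and we would be in case 2.

Since the profiles decrease, each driver tier contributes at most once to a nest. Therefore
$$g_r(e)\le\sum_{s:\ s\to r\text{ is a recursion edge}}(\operatorname{cl}e)_s.\tag{8}$$

List the live tiers in topological order as $u_1=i,u_2,\dots$. Any non-live tier that reaches a live one is unreachable from $i$, so its entry in $\bar\delta$ is zero. By (6) and (8),
$$\bar\delta_{u_1}=1,\qquad\bar\delta_{u_j}\le\sum_{l<j}\bar\delta_{u_l}\le2^{j-2}\quad(j\ge2).$$
Thus $d\le2^{t-2}$.

Finally, deleting from a nest a rule that contributes zero can only increase the later profiles. So nests of length at most $t$ suffice in (6), and (6) is a finite recursion that computes $d$. ∎

### Proof of Theorem 2

*Lower bound.* The classes in Theorem 1 differ from each other and from constant RM time, as output lengths show. So a $t$-tier discipline defining $\mathrm{FTIME}(n^k)$ is proper and falls under case 3 with $d=k$. Hence $k\le2^{t-2}$.

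*Construction.* Take tiers $0,\dots,m$, casts $j+1\to j$, $i=m$ and $o=0$. For $J\subseteq\{1,\dots,m-1\}$, take the rules
$$(s;[s];r)\quad(m\ge s>r\ge1),\qquad\qquad(s;[s];0)\quad(s\in J\cup\{m\}).$$
This discipline falls under case 3.

For each $r$, consider the nest that uses all the available drivers in decreasing order. Restricting to $[s]$ and taking the closure leaves the entries below $s$ unchanged. So this nest attains equality in (8) for $e=\delta$. It follows that
$$\bar\delta_m=1,\qquad\bar\delta_r=g_r(\delta)=2^{m-1-r}\quad(1\le r<m),$$
$$g_0(\delta)=1+\sum_{s\in J}2^{m-1-s}.$$

For $k=1$, take $m=1$. For $k\ge2$, take $m=\lceil\log_2k\rceil+1$, so that $2^{m-2}<k\le2^{m-1}$. Choose $J$ from the binary expansion of $k-1$, so that $g_0(\delta)=k$. Then $d=\max(k,2^{m-2})=k$, and there are $\lceil\log_2k\rceil+2$ tiers.

The choice $J=\{1,\dots,m-1\}$ is the full relaxed variant, and gives $d=2^{m-1}$. ∎

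## 6. Proof of Theorem 3

Let $\mathcal E(h,d,\beta)$ be the order generated by the functions $\exp_h(cn^d\log^\beta n)$ for $c\in\mathbb N$, and call $h$ its *height*. Let $\mathcal S$ consist of $O(1)$, of height 0, and the orders listed in the theorem.

The family $\mathcal S$ is a chain, ordered lexicographically by $(h,d,\beta)$, where $\beta$ is immaterial for $d=\infty$. It has four closure properties.

**Sums of bounded height.** A subfamily of maximum height $h$ either has a largest member or has sum $\mathcal E(h,\infty,0)$.

**Finite products.** At height 0, the degrees add. An order of positive height is closed under squaring, so it absorbs any smaller factor.

**Nested recursion.** This principle maps $A$ to $2^A$, the order generated by the functions $2^B$ with $B\in A$. It fixes the least order and maps $\mathcal E(h,d,\beta)$ to $\mathcal E(h+1,d,\beta)$.

**The jump.** This principle maps $(A,A')$ to $2^{A\cdot\log A'}$, where $\log A'$ is generated by the functions $\lceil\log(B+2)\rceil$ with $B\in A'$. For $A'\in\mathcal S$, the order $\log A'$ is $O(1)$, $O(\log n)$, or of the form $\mathcal E(h,d,\beta)$, now possibly with $h=0$ and $\beta=1$.

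If $A$ or $\log A'$ has positive height, their product is the larger of the two, and its exponential lies in $\mathcal S$. Otherwise
$$A\cdot\log A'=O(n^d\log^\beta n)\qquad\text{with }0\le d\le\infty,\ \beta\in\{0,1\},$$
because $A$ contributes no logarithmic factor. For $d\ge1$, the exponential is $\mathcal E(1,d,\beta)$. For $d=0$, it is $O(1)$ or the order of all polynomials. So the jump preserves $\mathcal S$.

Both principles raise the maximum height by at most one.

We now show by induction on $r$ that $G_r(X)$ and $(\operatorname{cl}X)_r$ lie in $\mathcal S$ whenever all entries of $X$ do. In any nest for $r$, the entries of $X^j$ at tiers $\succ r$ lie in $\mathcal S$, by induction. They are contained in the corresponding entries of $\operatorname{cl}X$, so their heights are bounded independently of the nest. The weights therefore lie in $\mathcal S$ and have bounded height. Hence their sum $G_r(X)$ lies in $\mathcal S$, and so does (1).

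By Lemma 6 and Theorem 7, every proper discipline defines one of the listed classes.

It remains to realize each class. PR and the classes of height 0 are realized by Theorems 1 and 2. For $h\ge1$, start from an acyclic iteration discipline with $(\operatorname{cl}X)_o=O(n^d)$: the construction in §5 for finite $d$, or Leivant's system for $d=\infty$. Add tiers $o_1,\dots,o_h$, and the following rules, all with $P=\varnothing$:

- for $\beta=0$, a nested rule with driver $o$ and state $o_1$;
- for $\beta=1$, a jump rule with drivers $(o,i)$ and state $o_1$;
- for $1\le j<h$, a nested rule with driver $o_j$ and state $o_{j+1}$.

Since $P=\varnothing$, only the first rule in a nest for $o_j$ contributes more than $O(1)$. Thus $G_{o_j}(X)=\mathcal E(j,d,\beta)$. With output tier $o_h$, Theorem 7 gives the required class. ∎

## 7. Two further consequences

Marion's converse places all inputs at the top tier. Theorem 7 determines his algebra at every assignment of input tiers.

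**Corollary 10.** Fix input tiers in $\{0,\dots,k\}$. Let $N_j$ be 1 plus the total length of the inputs of tier at least $j$. The functions of $\mathcal I_k$ with these input tiers and output tier 0 are exactly those computable in RM time $O(N_1N_2\cdots N_k)$.

*Proof.* Only tier 0 is a state tier, so $(\operatorname{cl}X)_j=O(N_j)$ for $j\ge1$. After a rule with driver $j$, all entries at tiers $\ge j$ are $O(1)$. So each $N_j$ occurs at most once in a weight, and the nest with drivers $k,k-1,\dots,1$ attains their product. Apply Theorem 7. ∎

Theorems 1 and 3 show that no arrangement of tiers for those principles gives time $n\log n$ or $n^{3/2}$. Divide-and-conquer recursion does.

**Corollary 11.** Fix integers $\lambda\ge\mu\ge2$ and $j\ge0$. Consider the following recursion, which defines $f_{j,\ell}$ from the length $\ell$ of the driver:
$$f_{k,0}=h,\qquad f_{k,\ell}=f_{k-1,\ell}\circ\bigl(f_{k,\lfloor\ell/\mu\rfloor}\bigr)^{\lambda}\qquad(\ell>0,\ 0\le k\le j).$$
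Here $f_{-1,\ell}$ is the identity and powers denote composition. Let $\Pi$ consist of this scheme and iteration. The two-tier discipline with $i=1$, $o=0$ and the single rule $(\Pi;1;\varnothing;0)$ defines exactly
$$\mathrm{FTIME}\bigl(n^{\log_\mu\lambda}\log^jn\bigr).$$
In particular, every rational exponent at least 1 occurs.

*Proof.* Let $\ell$ have $m$ digits in base $\mu$, with $m=0$ for $\ell=0$. By induction and Pascal's rule, $f_{k,\ell}$ applies $h$ exactly $\lambda^m\binom{m+k}{k}$ times. For $k=j$ this count is nondecreasing in $\ell$ and is $\Theta(\ell^{\log_\mu\lambda}\log^j\ell)$, so (R) holds.

Repeated division finds $m$ in time $O(1+\ell)$. The counts can then be built in unary for $0,1,\dots,m$ digits, with geometrically increasing cost. Thus $\Pi$ is a principle. Since $P=\varnothing$, we have $G=\Pi(O(n))$, and Theorem 7 applies. ∎

**Scope.** As in Marion's algebra, a conditional acts within one tier, and all components of a recursion's state have the same tier. Lemma 5 and Proposition 8 use these conventions. The results make no claim about systems without them.
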